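\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\SN}{\mathsf{S}}
\newcommand{\PP}{\mathbf{P}}

\title{\bf Entanglement Content of Particle Excitations without Replicas:\\ Free Bosons and Interacting Gapped Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
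Finitely many particles are expected to add to the entanglement of the vacuum a universal amount, equal to the entanglement of a simple qubit state. For the free boson in any dimension, Castro-Alvaredo, De Fazio, Doyon and Sz\'ecs\'enyi derived this at integer replica index, assuming clustering bounds for twisted correlation functions. We prove it on the harmonic lattice without such assumptions, for the von Neumann entropy, every R\'enyi entropy of positive order and the logarithmic negativity itself. The result allows arbitrarily small masses and a simultaneous continuum limit. We then consider one-particle states of arbitrary gapped spin systems, and regions whose boundary has size $O(L^{d-1})$. The von Neumann formula holds for almost all momenta in every dimension, and for all momenta when $d\le2$. The worst-case error is $L^{(d-3)/2+o(1)}$, and for every $d\ge3$ we construct a model and a region for which the formula fails. The R\'enyi formula of order greater than one holds for $d=1$ and fails in general for $d\geq2$.
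\end{abstract}

\tableofcontents

\section{Introduction}

The entanglement of a gapped ground state depends on all the details of the model. The \emph{increment} of entanglement caused by a few particles appears to depend on almost none of them. Pi\v{z}orn \cite{Pizorn} found, using matrix product states, that one particle adds $\log 2$ to the entropy of half a chain; see also the remark at the end of \cite{Haegeman}, and \cite{Wybo}. Castro-Alvaredo, De Fazio, Doyon and Sz\'ecs\'enyi \cite{PRL,I,II} proposed a general rule. If space is divided into regions with volume fractions $r_1,r_0,r_{-1}$, then each group of $k$ particles of equal momentum adds the entanglement of the \emph{qubit state}
\begin{equation}\label{qubit}
\Psi_k=\sum_{j_1+j_0+j_{-1}=k}\sqrt{\frac{k!\,r_1^{j_1}r_0^{j_0}r_{-1}^{j_{-1}}}{j_1!\,j_0!\,j_{-1}!}}\;|j_1\ket\otimes|j_0\ket\otimes|j_{-1}\ket .
\end{equation}
For one particle and two regions, the predicted increment of entropy is $h(r)=-r\log r-(1-r)\log(1-r)$.

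The closest earlier result is Theorem 3.1 of \cite{III}, which establishes the rule for the massive free boson in any dimension. It concerns R\'enyi entropies and replica negativities of integer index. Its proof rests on two clustering bounds for correlation functions with a permutation twist inserted, which are stated there as expected properties. The von Neumann entropy and the logarithmic negativity are then reached only by an analytic continuation, which would have to be exchanged with the large-volume limit.

Later work widened the expected range of the rule. It was conjectured in \cite{I} that large momenta can replace large volume. Zhang and Rajabpour \cite{ZR} computed corrections for nearby momenta in the limit of infinite mass, and found numerically that these persist at small mass when the momenta are large. Capizzi and collaborators \cite{Capizzi,Capizzi2} used algebraic twist operators, again at integer index, to treat symmetry-resolved measures and to argue for the rule in interacting and higher-dimensional theories. An extension to interacting models is also proposed in \cite{III}. We know of no proof for the von Neumann entropy that covers $d\ge2$, where the subtracted vacuum entropy diverges with the volume.

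This paper has two aims. The first is to prove the rule for the free boson with no auxiliary hypothesis and no replica trick. Theorem \ref{thfree} covers the von Neumann entropy, the R\'enyi entropies of all orders in $(0,\infty]$, the logarithmic negativity and all permutation twists. For regions of fixed shape it requires only that the energy of each particle, multiplied by the size of the system, tends to infinity. It therefore includes the large-momentum conjecture of \cite{I} and the formulae of \cite{ZR}, for bosons.

The second aim is to decide how far the rule survives interactions. For one-particle states of gapped spin systems on a torus of side $L$, and regions with boundary of size $O(L^{d-1})$, Theorems \ref{thint} and \ref{thcounter} and Corollary \ref{cor} give the following answer. Here ``holds'' refers to all such models and regions, and ``fails'' means that there is a counterexample.
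\begin{center}
\begin{tabular}{lccc}
\toprule
 & $d=1$ & $d=2$ & $d\ge3$\\
\midrule
von Neumann entropy, almost all momenta & holds & holds & holds\\
von Neumann entropy, all momenta & holds & holds & fails\\
R\'enyi entropy of order $1<\alpha<\infty$, all momenta & holds & fails & fails\\
\bottomrule
\end{tabular}
\end{center}

In the free theory, clustering is replaced by the observation that coherent states are exactly as entangled as the vacuum. This gives continuity estimates that do not depend on the number of oscillators or on the gap. A bound of this uniform kind was known for the second R\'enyi entropy under the subtraction of one photon \cite{ZTW}. We borrow the Alicki--Fannes argument \cite{AF,Winter}, the atomic decomposition of Fock spaces \cite{JPR}, and the continuity of entropy in the quantum Wasserstein distance \cite{DMTL}. The versions we need are proved below.

Section \ref{secfree} treats the free boson and section \ref{secint} treats interacting systems. The counterexamples are given in section \ref{seccounter}, and section \ref{secconcl} lists what remains open. Appendix \ref{appcode} constructs the linear code used in the second counterexample.

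\section{Particle excitations of the free boson}\label{secfree}

\subsection{Definitions and main statement}

\subsubsection{States}

Let $\Lambda=\prod_{i=1}^d\Z/L_i\Z$, with distances measured in the maximum norm. Each site carries canonical variables $\Phi_x,\Pi_x$. The Hamiltonian is $\frac12(\Pi\cdot\Pi+\Phi\cdot\omega^2\Phi)$, where $\omega^2=m^2-\Delta$, $m>0$ and $\Delta$ is the lattice Laplacian. The plane waves $f_p(x)=|\Lambda|^{-1/2}\re^{\ri p\cdot x}$ are eigenvectors of $\omega$ with eigenvalues
\[
E_p=\Big(m^2+4\sum_{i=1}^d\sin^2(p_i/2)\Big)^{1/2}.
\]
Momenta are taken modulo $2\pi$. Put $a_x=(\omega^{1/2}\Phi+\ri\,\omega^{-1/2}\Pi)_x/\sqrt2$, and for $f\in\C^\Lambda$ let $a^\dag(f)=\sum_xf(x)a_x^\dag$, with adjoint $a(f)$. Let $\Omega$ be the vacuum and $N$ the number operator. We study the unit vectors
\begin{equation}\label{psip}
\psi_{\mathsf p}\propto a^\dag(f_{p_1})\cdots a^\dag(f_{p_k})\,\Omega,\qquad \mathsf p=(p_1,\dots,p_k).
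\end{equation}
We write $\psi^0_{\mathsf p}$ for the vector obtained in the same way when $\omega$ is replaced by the identity. Its vacuum is a product state. Up to on-site rescalings, it is the infinite-mass state considered in \cite{ZR}.

\subsubsection{Entanglement measures}

Fix a partition $\Lambda=R_1\cup R_0\cup R_{-1}$, where empty parts are allowed. For vectors $\psi,\phi$ put
\[
T(\psi,\phi)=\big(\Tr_{R_0}|\psi\ket\bra\phi|\big)^{{\rm T}_{-1}},
\]
where ${\rm T}_{-1}$ is transposition on $R_{-1}$. This is a continuous sesquilinear map into the Hilbert--Schmidt operators. We consider three kinds of quantities for a unit vector $\psi$.
\begin{itemize}
\item The von Neumann entanglement entropy $S(\psi)$ between $R_1$ and its complement. The entropy of a density matrix $\rho$ is written $\SN(\rho)$.
\item The Schatten (quasi-)norms $Z_q(\psi)=\|T(\psi,\psi)\|_q$, for $q\in(0,\infty]$. The logarithmic negativity is $\log Z_1$. If $R_{-1}=\emptyset$, the R\'enyi entropy of order $q\neq 1$ is $S_q=\frac q{1-q}\log Z_q$, with $S_\infty=-\log Z_\infty$.
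\item The twist expectations $Z_\PP(\psi)=\bra\psi^{\otimes n}|\PP|\psi^{\otimes n}\ket$, where $\PP$ applies a fixed permutation of the $n$ copies in each region. The replica negativity of \cite{III} is $\log Z_\PP$ for a cycle on $R_1$, its inverse on $R_{-1}$ and the identity on $R_0$.
\end{itemize}
The letter $Z$ stands for any one of the $Z_q$ or $Z_\PP$. All these quantities are invariant under unitaries acting within the regions. Under tensor products, $S$ is additive and $Z$ is multiplicative.

\subsubsection{Theorem}

Let $\p_w$ be the set of sites within distance $w$ of a site of a different region.

\begin{theorem}\label{thfree}
Fix $d$ and $k$. Consider any sequence of tori, masses $m>0$, partitions and momenta $\mathsf p$, and suppose that there are integers $w\ge1$ such that
\begin{equation}\label{hyp}
w\min_jE_{p_j}\to\infty,\qquad |\p_{2w}|/|\Lambda|\to0 .
\end{equation}
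Then, for every choice of $Z$,
\begin{equation}\label{free1}
S(\psi_{\mathsf p})-S(\Omega)-S(\psi^0_{\mathsf p})\to0,\qquad
\frac{Z(\psi_{\mathsf p})}{Z(\Omega)}-Z(\psi^0_{\mathsf p})\to0 .
\end{equation}
Suppose in addition that $|R_\ell|/|\Lambda|\to r_\ell$, that the momenta form groups of equal momenta of fixed sizes $k_1,k_2,\dots$, and that $w|p_i-p_j|\to\infty$ for momenta in different groups. Then
\begin{equation}\label{free2}
S(\psi_{\mathsf p})-S(\Omega)\to\sum_iS(\Psi_{k_i}),\qquad
\frac{Z(\psi_{\mathsf p})}{Z(\Omega)}\to\prod_iZ(\Psi_{k_i}).
\end{equation}
\end{theorem}

To read the hypotheses, take a fixed torus and fixed regions whose boundaries have measure zero, and discretise them with $L\to\infty$ sites per unit length. Every $w=o(L)$ then satisfies the second condition in \eqref{hyp}. The remaining conditions become $LE_{p_j}\to\infty$ and, for \eqref{free2}, $L|p_i-p_j|\to\infty$. The product $LE_p$ is the physical energy times the physical size. So the theorem contains the limit of \cite{III}, in which $m$ is fixed and the momenta converge. It also allows the lattice spacing and the mass to vanish at any rate, and it covers high momenta in a fixed physical volume. Some condition on $LE_p$ is needed, since low-lying states of a conformal theory have different increments \cite{ABS}.

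As an example, by the spectrum of $T(\Psi_1,\Psi_1)$ given in \cite{II,III}, the increment of logarithmic negativity due to one particle converges to $\log\big(r_1+r_{-1}+\sqrt{r_0^2+4r_1r_{-1}}\,\big)$.

\subsection{Proof}

We first show that the increments depend continuously on the state, uniformly in the system. We then approximate $\psi_{\mathsf p}$ by a state in which the particles factorise exactly from the vacuum.

\subsubsection{Coherent states}

Let $W(f)=\exp(a^\dag(f)-a(f))$ and $|f\ket=W(f)\Omega$, so that $\bra\Omega|f\ket=\re^{-\|f\|^2/2}$. The exponent of $W(f)$ is linear in the $\Phi_x$ and $\Pi_x$, so $W(f)$ is a product of on-site unitaries. For a complex subspace $\hh\subset\C^\Lambda$, let $\mathcal F(\hh)$ be the Fock space generated from $\Omega$ by the $a^\dag(f)$, $f\in\hh$.

Note that $0<Z(\Omega)<\infty$. For $Z_\PP$ this holds because the vacuum wave function is positive. For $Z_q$, the Wigner function of $T(\Omega,\Omega)$ is Gaussian with positive definite covariance. By Williamson's theorem this operator is unitarily equivalent to a tensor product of one-mode operators $(1-\lambda)\lambda^N$ with $|\lambda|<1$.

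\begin{lemma}\label{lemcoh}
For all coherent states,
\[
\|T(|f\ket,|g\ket)\|_q\le Z_q(\Omega),\qquad
\big|\bra f_1|\otimes\dots\otimes\bra f_n|\;\PP\;|g_1\ket\otimes\dots\otimes|g_n\ket\big|\le Z_\PP(\Omega).
\]
\end{lemma}
\begin{proof}
Let $\rho=\Tr_{R_0}|\Omega\ket\bra\Omega|$, and let $\mathcal K$ be the real subspace of those $\xi$ for which $W(\xi)$ acts in $R_1\cup R_{-1}$. Factorising $W(f)$ and $W(g)$, we see that $\Tr_{R_0}|f\ket\bra g|$ equals $X=\Tr_{R_0}(W(\zeta)|\Omega\ket\bra\Omega|)$, for some $W(\zeta)$ acting in $R_0$, multiplied on both sides by products of on-site unitaries. Let $\zeta'$ be the projection of $\zeta$ on $\mathcal K$, orthogonal for the real part of the scalar product. For $\xi\in\mathcal K$,
\[
\Tr(W(\xi)X)=\re^{-\|\xi+\zeta\|^2/2}=\re^{-\|\zeta-\zeta'\|^2/2}\,\re^{-\|\xi+\zeta'\|^2/2}.
\]
Since $W(\zeta'/2)W(\xi)W(\zeta'/2)=W(\xi+\zeta')$, this gives $X=\re^{-\|\zeta-\zeta'\|^2/2}\,W(\zeta'/2)\rho\, W(\zeta'/2)$. Hence $\Tr_{R_0}|f\ket\bra g|=cU\rho U'$, where $|c|\le1$ and $U,U'$ are products of on-site unitaries. Partial transposition preserves this form, with $\rho$ replaced by $\rho^{{\rm T}_{-1}}$. This proves the first bound.

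Conjugation by $\PP$ maps Weyl operators to Weyl operators. So the second matrix element is, up to a phase, the overlap of $\Omega^{\otimes n}$ with a displacement of the centred Gaussian state $\PP\Omega^{\otimes n}$. Its squared modulus is proportional to the convolution of two centred Gaussian Wigner functions, which is largest at zero displacement.
\end{proof}

For $0<\theta\le1$, let $[\psi]_\theta$ be the infimum of $\sum_j|c_j|^\theta$ over all expansions $\psi=\sum_jc_j|f_j\ket$ in coherent states. This quantity is countably subadditive.

\begin{lemma}\label{lematom}
For each $\theta$ and $s$ there are $C,J$, depending only on $\theta$ and $s$, such that $[\psi]_\theta\le C\|(N+1)^J\psi\|^\theta$ whenever $\psi\in\mathcal F(\hh)$ and $\dim\hh\le s$.
\end{lemma}
\begin{proof}
Consider first one mode, with number states $e_j$. Fix $n$, let $M=M_0(n+1)$ with an integer $M_0\ge2$, and let $\mu_j=\re^{-(n+1)}(n+1)^j/j!$. Averaging over roots of unity gives
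\[
\frac1M\sum_{\zeta^M=1}\zeta^{-n}\,|\zeta\sqrt{n+1}\ket=\sum_{t\ge0}\sqrt{\mu_{n+tM}}\;e_{n+tM}.
\]
Stirling's formula gives $\mu_n\ge c(n+1)^{-1/2}$. The ratio $\mu_{j+1}/\mu_j$ is at most $1$ for $j\ge n$ and at most $1/2$ for $j>2n$, so $\mu_{n+tM}\le2^{-tM/2}\mu_n$. Thus $e_n$ is a combination of coherent states with $\sum|c_j|^\theta\le C(n+1)^2$, plus a remainder $\sum_{t\ge1}b_te_{n+tM}$ with $|b_t|\le2^{-tM/4}$. If $M_0$ is large in terms of $\theta$, then
\[
\sum_{t\ge1}|b_t|^\theta(n+tM+1)^2\le\tfrac12(n+1)^2 .
\]
Expanding the remainder in the same way, and iterating, gives $[e_n]_\theta\le2C(n+1)^2$.

Taking tensor products, a number state of $s$ modes with $n$ particles in total satisfies $[\,\cdot\,]_\theta\le C(n+1)^{2s}$. Its coefficient in $\psi$ is at most $(n+1)^{-J}\|(N+1)^J\psi\|$. The resulting sum converges when $J\theta>3s$.
\end{proof}

\subsubsection{The von Neumann entropy}

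Let $\mu$ be a probability measure on unit vectors of a bipartite system. Let $\tau=\int|\phi\ket\bra\phi|\,\dd\mu$, and let $\tau_1$ be its reduction to the first part. Then
\begin{equation}\label{holevo}
\SN(\tau_1)=\int S(\phi)\,\dd\mu+\chi,\qquad 0\le\chi\le\SN(\tau).
\end{equation}
Indeed, $\chi$ is the average relative entropy of the reduced states with respect to $\tau_1$. It can only increase when the partial trace is undone, and it then becomes $\SN(\tau)$. In particular, \emph{the mean entanglement entropies of two ensembles with the same density matrix $\tau$ differ by at most $\SN(\tau)$}.

\begin{lemma}\label{lemvn}
Let $\psi\in\mathcal F(\hh)$ be a unit vector, with $\dim\hh=s$ and $\bar N=\bra\psi|N|\psi\ket$. Then
\[
|S(\psi)-S(\Omega)|\le s+s\log(2+\bar N/s).
\]
\end{lemma}
\begin{proof}
We have
\[
\tau:=\int_\hh\re^{-\|z\|^2}\,W(z)|\psi\ket\bra\psi|W(z)^\dag\,\frac{\dd^{2s}z}{\pi^s}
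=\int_\hh|\bra z|\psi\ket|^2\;|z\ket\bra z|\,\frac{\dd^{2s}z}{\pi^s},
\]
because both sides have characteristic function $\re^{-\|\xi\|^2}\bra\psi|W(\xi)|\psi\ket$ on $\hh$. Every vector of the first ensemble has entanglement entropy $S(\psi)$, and every vector of the second has entanglement entropy $S(\Omega)$. Finally, $\tau$ is a state of $s$ modes with mean particle number $\bar N+s$. Its entropy is at most that of the thermal state with this mean, which is bounded as stated.
\end{proof}

\subsubsection{Uniform continuity}

Consider a sequence of systems in which $\Lambda$, the partition and the positive matrix $\omega$ vary arbitrarily. Call a sequence of vectors $\psi$ \emph{tame} if $\psi\in\mathcal F(\hh)$ for subspaces $\hh$ of bounded dimension, and $\|N^j\psi\|$ is bounded for each $j\geq0$.

\begin{prop}\label{propcont}
If $\psi,\psi'$ are tame sequences of unit vectors and $\|\psi-\psi'\|\to0$, then $Z(\psi)/Z(\Omega)$ is bounded and
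\[
S(\psi)-S(\psi')\to0,\qquad \frac{Z(\psi)-Z(\psi')}{Z(\Omega)}\to0 .
\]
\end{prop}
\begin{proof}
By Cauchy--Schwarz, $\|(N+1)^J(\psi-\psi')\|\to0$ for every $J$. By Lemma \ref{lematom}, $[\psi]_\theta$ and $[\psi']_\theta$ are bounded and $[\psi-\psi']_\theta\to0$. Take $\theta=\min(q,1)$, so that $\|\cdot\|_q^\theta$ is subadditive. Lemma \ref{lemcoh} gives
\[
\|T(\phi,\phi')\|_q^\theta\le[\phi]_\theta\,[\phi']_\theta\,Z_q(\Omega)^\theta .
\]
The claims for $Z_q$ follow from $T(\psi,\psi)-T(\psi',\psi')=T(\psi-\psi',\psi)+T(\psi',\psi-\psi')$. For $Z_\PP$, take $\theta=1$ and replace the $2n$ vectors one at a time.

For the entropy, let $\ep^2=1-|\bra\psi|\psi'\ket|^2$, which we may assume is positive. There are unit vectors $\gamma_\pm$ in the span of $\psi,\psi'$ such that
\[
|\psi\ket\bra\psi|+\ep|\gamma_-\ket\bra\gamma_-|=|\psi'\ket\bra\psi'|+\ep|\gamma_+\ket\bra\gamma_+| .
\]
After division by $1+\ep$, these are two ensembles for one density matrix, whose entropy is at most $h(\ep/(1+\ep))$. Hence
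\[
|S(\psi)-S(\psi')|\le\ep\,|S(\gamma_+)-S(\gamma_-)|+(1+\ep)\,h\Big(\frac\ep{1+\ep}\Big).
\]
The coefficients of $\gamma_\pm$ along $\psi$ and $\psi'$ are at most $1/\ep$, so $\gamma_\pm$ have mean particle number $O(\ep^{-2})$. By Lemma \ref{lemvn} the right-hand side is $O(\ep\log(2/\ep))$.
\end{proof}

\subsubsection{Local fields}

A \emph{linear field} is an operator $a^\dag(u)+a(v)$. It is \emph{supported in} $R_\ell$ if it is a linear combination of the $\Phi_x,\Pi_x$ with $x\in R_\ell$. We write $X\simeq Y$ for two sequences of linear fields whose vectors $u$ and $v$ differ by $o(1)$ in norm.

\begin{lemma}\label{lemlocal}
Under \eqref{hyp}, for each $j$ and $\ell$ there is a linear field $X_{j\ell}$, supported in $R_\ell$, with $X_{j\ell}\simeq a^\dag(1_{R_\ell}f_{p_j})$. Moreover $\bra f_{p_i}|1_{R_\ell}f_{p_j}\ket\to0$ if $w|p_i-p_j|\to\infty$.
\end{lemma}
\begin{proof}
Let $K$ be the law of the difference of two independent uniform points of $\{0,\dots,w-1\}^d$. Its Fourier transform satisfies
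\begin{equation}\label{fejer}
|\hat K(q)|\le\min\big(1,C(w|q|)^{-2}\big).
\end{equation}
Put $\varphi=K*1_{R_\ell\setminus\p_w}$. Then $0\le\varphi\le1$, the support of $\varphi$ is at distance at least $2$ from the other regions, and $\varphi=1$ on $R_\ell\setminus\p_{2w}$. Write $p=p_j$, $E=E_p$ and $u=\varphi f_p$. By \eqref{hyp}, $\|u-1_{R_\ell}f_p\|\to0$. Since $|\bra f_{p_i}|u\ket|\le|\hat K(p_i-p)|$, the last claim follows.

The function $\omega^2u$ is supported in $R_\ell$, and therefore so is
\[
X_{j\ell}=\frac1{\sqrt2}\sum_x\Big(E^{-3/2}(\omega^2u)(x)\,\Phi_x-\ri E^{-1/2}u(x)\,\Pi_x\Big)=a^\dag(u_+)+a(\overline{u_-}),
\]
where $u_\pm=\frac12\big((\omega/E)^{3/2}\pm(\omega/E)^{1/2}\big)u$. The dispersion relation satisfies $|E_{p+q}-E_p|\le C|q|$ uniformly in $m$. For $\sigma\in\{\frac12,\frac32\}$, Parseval's identity and \eqref{fejer} give
\[
\|(\omega/E)^\sigma u-u\|\le C\sup_q\Big(\frac{|q|}E+\frac{|q|^2}{E^2}\Big)|\hat K(q)|\le\frac C{wE}+\frac C{(wE)^2}\to0 .
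\]
So $\|u_+-u\|\to0$ and $\|u_-\|\to0$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thfree}}

It is enough to argue along subsequences on which the three Gram matrices $\bra f_{p_i}|1_{R_\ell}f_{p_j}\ket$ converge. Write their limits as $C_\ell^\dag C_\ell$, where $C_\ell$ is a $t_\ell\times k$ matrix of rank $t_\ell$.

Using a right inverse of $C_\ell$, form $t_\ell$ linear combinations $e_{\ell i}$ of the vectors $1_{R_\ell}f_{p_j}$, with constant coefficients. They are asymptotically orthonormal, and $1_{R_\ell}f_{p_j}=\sum_i(C_\ell)_{ij}e_{\ell i}+o(1)$. The same combinations of the $X_{j\ell}$ satisfy the commutation relations of creation operators up to $o(1)$. The symplectic Gram--Schmidt process, applied within each region, corrects them by $o(1)$ multiples of these fields and their adjoints. We obtain linear fields $b^\dag_{\ell i}$ that are supported in $R_\ell$, obey the canonical commutation relations exactly, and satisfy
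\begin{equation}\label{modes}
b_{\ell i}^\dag\simeq a^\dag(e_{\ell i}),\qquad Q_j^\dag:=\sum_{\ell,i}(C_\ell)_{ij}\,b_{\ell i}^\dag\simeq a^\dag(f_{p_j}).
\end{equation}

By the Stone--von Neumann theorem, the Hilbert space of $R_\ell$ is the tensor product of the Fock space of the $b_{\ell i}$ with a second factor. Let $\Psi$ be the normalisation of $Q_1^\dag\cdots Q_k^\dag|0\ket$ in the product of these three Fock spaces. It is a fixed tripartite vector, determined by the $C_\ell$. Let $\Theta$ project on the common kernel of the $b_{\ell i}$, and define unit vectors
\[
\Omega'\propto\Theta\Omega,\qquad\psi'\propto Q_1^\dag\cdots Q_k^\dag\Omega'.
\]
In this factorisation, $\Omega'=|0\ket\otimes\Omega''$ and $\psi'=\Psi\otimes\Omega''$ for some $\Omega''$. Therefore
\begin{equation}\label{exact}
S(\psi')=S(\Psi)+S(\Omega'),\qquad Z(\psi')=Z(\Psi)Z(\Omega').
\end{equation}

By \eqref{modes}, $\|\Omega-\Theta\Omega\|^2\le\sum\|b_{\ell i}\Omega\|^2\to0$. With $t=\sum_\ell t_\ell$, the vacuum projector is
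\[
\Theta=\int_{\C^t}\re^{-|z|^2/2}\exp(z\cdot b^\dag-\bar z\cdot b)\,\frac{\dd^{2t}z}{\pi^t}.
\]
Thus $\Theta\Omega$ is a Gaussian average of coherent states $|g(z)\ket$, where $\|g(z)\|\le C|z|$ and $g(z)$ lies in a subspace of bounded dimension. Since $\|N^j|g\ket\|\le C_j(1+\|g\|)^{2j}$, the sequence $\Omega'$ is tame. Hence so is $\psi'$. The unnormalised vector in \eqref{psip} has norm at least $1$, so \eqref{modes} gives $\|\psi'-\psi_{\mathsf p}\|\to0$. Apply Proposition \ref{propcont} to the pairs $(\Omega,\Omega')$ and $(\psi_{\mathsf p},\psi')$. With \eqref{exact} this gives
\[
S(\psi_{\mathsf p})-S(\Omega)\to S(\Psi),\qquad Z(\psi_{\mathsf p})/Z(\Omega)\to Z(\Psi).
\]

The same argument applies when $\omega=1$, with $X_{j\ell}=a^\dag(1_{R_\ell}f_{p_j})$ and the same $\Psi$. In that case the vacuum has $S=0$ and $Z=1$, and \eqref{free1} follows.

Under the additional hypotheses, Lemma \ref{lemlocal} shows that the limiting Gram matrix of $R_\ell$ has entries $r_\ell$ within a group and $0$ between groups. We can then use separate modes for each group, with $Q^\dag=\sum_\ell\sqrt{r_\ell}\,b_\ell^\dag$. The multinomial theorem gives $\Psi=\bigotimes_i\Psi_{k_i}$, which proves \eqref{free2}. \qed

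\section{Particle excitations of interacting gapped systems}\label{secint}

\subsection{Main statement}

Now let $\Lambda=(\Z/L\Z)^d$ and $V=L^d$. Each cell $x\in\Lambda$ carries the same finite collection of finite-dimensional spins. The Hamiltonian $H$ is the sum of the translates of a fixed finite-range interaction. We assume that it has a unique ground state $\Omega$, with a gap bounded below uniformly in $L$.

A \emph{creation operator} is an operator $B^\dag$, of norm bounded uniformly in $L$, with two properties. First, $B\Omega=0$. Second, $B$ is almost local: for every $j$ and $R\geq1$, it lies within $C_jR^{-j}$ of an operator supported within distance $R$ of the origin. Let $B_x^\dag$ be its translates and put $B^\dag(f)=\sum_xf(x)B_x^\dag$. Fix $c>0$. A momentum $p$ is \emph{admissible} if $\|B^\dag(f_p)\Omega\|\ge c$, and the corresponding \emph{one-particle state} is the unit vector
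\[
\psi_p\propto B^\dag(f_p)\Omega .
\]

This class contains the exact eigenstates of an isolated band, by the filtering method of \cite{Haegeman}. Suppose that $E_p>0$ is a simple excitation energy in the sector of momentum $p$, uniformly separated from the rest of that sector. Suppose also that some local operator $O$ has spectral weight bounded below on the eigenvector. Choose a smooth function $F$, compactly supported in $(0,\infty)$, that equals $1$ near $E_p$ and vanishes on the other excitation energies of the sector. Write $F(E)=\int\hat F(t)\re^{\ri tE}\dd t$ and set $B^\dag=\int\hat F(t)\,\re^{\ri tH}O\re^{-\ri tH}\dd t$. This operator raises the energy, so $B\Omega=0$. It is almost local by the Lieb--Robinson bound, and $\psi_p$ is the eigenvector. Finitely many functions $F$ serve the whole band.

A \emph{region} $A$ is any nonempty proper set of spins, and $r$ is the fraction of spins that it contains. Its boundary $\p A$ is the set of cells within distance $1$ of both $A$ and $A^c$. In this section $S$ is the entanglement entropy between $A$ and $A^c$, and $\Delta S(p)=S(\psi_p)-S(\Omega)$. The R\'enyi increments $\Delta S_\alpha(p)$ are defined likewise.

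\begin{theorem}\label{thint}
For every $\eta>0$ there is $C_\eta$ such that, for every $L$, every region $A$ and every nonempty set $\mathcal P$ of admissible momenta,
\begin{equation}\label{intbound}
\Big|\frac1{|\mathcal P|}\sum_{p\in\mathcal P}\Delta S(p)-h(r)\Big|\le C_\eta L^\eta\,\frac{|\p A|}V\,\min\Big(|\p A|,\frac V{|\mathcal P|}\Big)^{1/2}.
\end{equation}
\end{theorem}

No area law is assumed here.

\begin{corol}\label{cor}
Suppose that $|\p A|=O(L^{d-1})$, and let $\eta>0$.
\begin{itemize}
\item[(a)] $\Delta S(p)=h(r)+O(L^{(d-3)/2+\eta})$, uniformly in admissible $p$. In particular the qubit formula holds for all admissible momenta if $d\le2$.
\item[(b)] In every dimension, $V^{-1}\sum_{p\ {\rm admissible}}|\Delta S(p)-h(r)|=O(L^{-1+\eta})$. The number of admissible momenta with $|\Delta S(p)-h(r)|>\delta$ is $O(\delta^{-2}L^{d-2+\eta})$.
\item[(c)] If $d=1$ and $1<\alpha\le\infty$, then $\Delta S_\alpha(p)-\frac1{1-\alpha}\log(r^\alpha+(1-r)^\alpha)\to0$, uniformly in admissible $p$. For $\alpha=\infty$ the second term is understood as a limit.
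\end{itemize}
\end{corol}

The next theorem shows that the restrictions on $d$ in (a) and (c), and the exponent in (a), cannot be improved.

\begin{theorem}\label{thcounter}
Let $0<r<1$. In each of the following cases there is a Hamiltonian as above, whose one-particle states $\psi_p$ are exact eigenstates forming an isolated band.
\begin{itemize}
\item[(a)] Let $d\ge2$, and let $A$ be a slab of $\lfloor rL\rfloor$ layers. For every $\alpha\in(0,\infty)\setminus\{1\}$, the increment $\Delta S_\alpha(0)$ does not converge to $\frac1{1-\alpha}\log(r^\alpha+(1-r)^\alpha)$. For $d\ge3$ it equals $\frac{\alpha(d-2)}{1-\alpha}\log L+O(1)$.
\item[(b)] Let $d\ge3$. There are regions with $|\p A|=O(L^{d-1})$ and volume fraction tending to $r$, and a constant $c'>0$, such that $\Delta S(0)\le h(r)-c'L^{(d-3)/2}$ for all large $L$.
\end{itemize}
\end{theorem}

\subsection{Proof}

We split the particle into two bulk parts and a boundary part. The bulk parts give $h(r)$. A sign symmetry shows that the boundary part enters only through its probability, multiplied by its own entropy increment. That increment is then bounded by a Wasserstein estimate.

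\subsubsection{Two entropy estimates}

\begin{lemma}\label{lemthree}
Let $\Omega$ and $\chi$ be bipartite unit vectors, and let $r_1+r_0+\ep^2=1$ with $r_1,r_0\ge0$. Add one qubit to each side and put
\begin{equation}\label{three}
\Xi=\sqrt{r_1}\,|10\ket\Omega+\sqrt{r_0}\,|01\ket\Omega+\ep\,|00\ket\chi .
\end{equation}
Then $\big|S(\Xi)-S(\Omega)-h(r_1)-\ep^2(S(\chi)-S(\Omega))\big|\le2h(\ep^2)$.
\end{lemma}
\begin{proof}
Changing the sign of $\ep$ amounts to applying local phases to the qubits, so it does not change $S(\Xi)$. The equal mixture of the two signs is also a mixture of two other vectors: the normalised sum of the first two terms, with weight $1-\ep^2$, and $|00\ket\chi$, with weight $\ep^2$. By \eqref{holevo}, $S(\Xi)$ is within $h(\ep^2)$ of
\[
(1-\ep^2)\Big(S(\Omega)+h\Big(\frac{r_1}{1-\ep^2}\Big)\Big)+\ep^2S(\chi).
\]
The Shannon entropy of $(r_1,r_0,\ep^2)$ equals $h(\ep^2)+(1-\ep^2)h(r_1/(1-\ep^2))$, and it lies between $h(r_1)$ and $h(r_1)+h(\ep^2)$. This gives the claim.
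\end{proof}

The next lemma is a form of Theorem 1 of \cite{DMTL}.

\begin{lemma}\label{lemW}
Let $\rho,\sigma$ be states of $n$ spins, each of dimension at most $D$. Suppose that $\rho-\sigma=\sum_iX_i$, where $\Tr_{I_i}X_i=0$ for some sets of spins $I_i$. Then
\[
|\SN(\rho)-\SN(\sigma)|\le1+\log\big(D^2(n+1)\big)\sum_i|I_i|\,\|X_i\|_1 .
\]
\end{lemma}
\begin{proof}
Let $\mathcal E_I$ replace the spins in $I$ by the maximally mixed state. Obtain $\tilde\rho$ from $\rho$ by making this replacement at each spin independently, with probability $t=1/(n+1)$. Then $\tilde\rho\ge(1-t)^n\rho\ge\rho/\re$, so $-\Tr\rho\log\tilde\rho\le\SN(\rho)+1$. Since $\SN(\sigma)\le-\Tr\sigma\log\tilde\rho$, we get
\[
\SN(\sigma)-\SN(\rho)\le1+\sum_i\Tr X_i\log\tilde\rho .
\]
For every $I$ we have $t^{|I|}\mathcal E_I\tilde\rho\le\tilde\rho\le D^{2|I|}\mathcal E_I\tilde\rho$. By operator monotonicity, $\|\log\tilde\rho-\log\mathcal E_I\tilde\rho\|\le|I|\log(D^2/t)$. Also $\log\mathcal E_{I_i}\tilde\rho$ acts trivially on $I_i$, so its trace against $X_i$ vanishes. This proves one inequality, and the other follows by exchanging $\rho$ and $\sigma$.
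\end{proof}

\subsubsection{Separating the bulk}

We may assume that $L$ is large. Put $w=\lceil L^{\eta/(3d)}\rceil$. Call an error \emph{negligible}, and write $\approx$, if it is $O(L^{-j})$ for every $j$; for density matrices we use the trace norm. Sums of polynomially many negligible errors are negligible. By Fannes' inequality, a negligible change of a state changes its entropy negligibly. We therefore ignore negligible errors in normalisation.

Replace $B$ by an approximant supported within distance $w$ of the origin. Then $B\Omega\approx0$, and almost locality gives
\begin{equation}\label{summable}
\sum_y\|[B_x,B_y^\dag]\|\le C,\qquad\text{hence}\qquad\|B^\dag(g)\Omega\|\le C\|g\|_2 .
\end{equation}
We use the exponential clustering theorem \cite{HK,NS}. It states that connected correlations of two operators in $\Omega$ decay exponentially with the distance between their supports, with a prefactor bounded by their norms times a polynomial in $V$. Consequently, if $z$ is bounded and a set $I$ contains the $w$-neighbourhood of its support, then
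\begin{equation}\label{cluster}
\Tr_I\big(z|\Omega\ket\bra\Omega|\big)\approx\bra\Omega|z|\Omega\ket\,\Tr_I|\Omega\ket\bra\Omega| .
\end{equation}

Let $Y_\p$ be the set of cells within distance $5w$ of $\p A$. Let $Y_1$ and $Y_0$ be the sets of remaining cells in $A$ and in $A^c$. Put $\beta=|Y_\p|/V$, so that $1/V\le\beta\le Cw^d|\p A|/V$.

Let $\phi=B^\dag(f)\Omega$ with $f$ supported in $Y_1$, and let $\phi'=B^\dag(g)\Omega$ with $g$ arbitrary, where $\|f\|_2,\|g\|_2\le C$. Since $B(f)$ acts in $A$, it can be moved cyclically under $\Tr_A$. Using $B(f)\Omega\approx0$ and then \eqref{cluster}, we find
\begin{equation}\label{key}
\Tr_A|\Omega\ket\bra\phi|\approx0,\qquad
\Tr_A|\phi'\ket\bra\phi|\approx\Tr_A\big([B(f),B^\dag(g)]\,|\Omega\ket\bra\Omega|\big)\approx\bra\phi|\phi'\ket\,\Tr_A|\Omega\ket\bra\Omega| .
\end{equation}
The same holds with $Y_0$ and $A^c$ in place of $Y_1$ and $A$.

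Fix an admissible $p$. Let $\nu=\|B^\dag(f_p)\Omega\|^2$, which is bounded above and below, and let $\phi_i=B^\dag(1_{Y_i}f_p)\Omega$ for $i=0,1$. Translation invariance and \eqref{summable} give
\[
\bra\phi_i|B^\dag(f_p)\Omega\ket=\nu|Y_i|/V,\qquad\|\phi_i\|^2=\nu|Y_i|/V+O(\beta),\qquad\bra\phi_1|\phi_0\ket\approx0 .
\]
Let $K$ be a large constant. If $|Y_i|\ge K\beta V$, let $\psi^{(i)}$ be the orthogonal projection of $\psi_p$ on $\phi_i$. It equals $\nu^{-1/2}(1+O(\beta V/|Y_i|))\phi_i$. Otherwise let $\psi^{(i)}=0$. In both cases
\[
\psi_p=\psi^{(1)}+\psi^{(0)}+\chi_p,\qquad\chi_p=B^\dag(g_p)\Omega,
\]
where the three terms are orthogonal up to negligible errors, and $r_i:=\|\psi^{(i)}\|^2=|Y_i|/V+O(\beta)$. On each $Y\in\{Y_1,Y_0,Y_\p\}$, the function $g_p$ is a constant multiple of $f_p$, with coefficient of modulus at most $C\min(1,\beta V/|Y|)$. Denote this bound by $\gamma(x)$ for $x\in Y$. Then
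\begin{equation}\label{gbounds}
\gamma(x)\le C,\qquad\sum_x\gamma(x)\le C\beta V,\qquad\|g_p\|_2^2\le C\beta,\qquad\ep_p^2:=\|\chi_p\|^2\le C\beta .
\end{equation}

Add a qubit to $A$. By \eqref{key}, the vectors $\psi_p$ and $\sqrt{r_1}|1\ket\Omega+|0\ket(\psi^{(0)}+\chi_p)$ have the same reduced state on $A^c$, up to a negligible error. Now add a qubit to $A^c$ and apply \eqref{key} on that side. The last vector has the same reduced state on the enlarged $A$ as
\begin{equation}\label{Xip}
\Xi_p=\sqrt{r_1}\,|10\ket\Omega+\sqrt{r_0}\,|01\ket\Omega+|00\ket\chi_p ,
\end{equation}
again up to a negligible error. So the entanglement spectra of $\psi_p$ and $\Xi_p$ are negligibly close in $\ell^1$. Since $r_1=r+O(\beta)$, Lemma \ref{lemthree} gives
\begin{equation}\label{reduction}
\Delta S(p)=h(r)+\ep_p^2\big(S(\chi_p/\ep_p)-S(\Omega)\big)+O(\beta\log L).
\end{equation}

\subsubsection{Proof of Theorem \ref{thint}}

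Let $M=|\mathcal P|$, and write $\E_p$ for the average over $\mathcal P$. Put $\tau=\E_p|\chi_p\ket\bra\chi_p|$ and $\bar\ep^2=\Tr\tau\le C\beta$. If $\bar\ep=0$ we are done by \eqref{reduction}. Otherwise \eqref{holevo} gives
\begin{equation}\label{mix}
\E_p\big[\ep_p^2S(\chi_p/\ep_p)\big]=\bar\ep^2\,\SN(\Tr_{A^c}\tau/\bar\ep^2)+O(\beta\log M).
\end{equation}
Let $z_{xy}=[B_x,B_y^\dag]-\bra\Omega|[B_x,B_y^\dag]|\Omega\ket$ and $\xi_x=\E_p\big[\overline{g_p(x)}\chi_p\big]$. Expanding the commutators below and using $\bra\Omega|B_x^\dag\approx0$, we obtain
\begin{equation}\label{decomp}
\tau-\bar\ep^2|\Omega\ket\bra\Omega|\approx\sum_x\big[B_x^\dag,|\Omega\ket\bra\xi_x|\big]+\sum_{x,y}\E_p\big[\overline{g_p(x)}g_p(y)\big]\,|\Omega\ket\bra\Omega|z_{xy}.
\end{equation}

Let $I_x$ be the ball of radius $4w$ around $x$. Each term of the first sum has zero partial trace over $I_x$. Each term of the second sum has negligible partial trace over $I_x$, by \eqref{cluster}, and a negligible correction makes it zero. What is left over is traceless and negligible, and we assign it to the set of all spins. These properties survive the partial trace over $A^c$, with $I_x$ replaced by $I_x\cap A$.

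By \eqref{summable} and \eqref{gbounds}, the trace norms of the terms in the second sum add up to $O(\beta)$. For the first sum, \eqref{summable} gives $\|\xi_x\|\le C\|\E_p[\overline{g_p(x)}g_p]\|_2$. By the triangle inequality this is at most $C\gamma(x)V^{-1/2}\beta^{1/2}$. There is also a second bound. On each of the three sets $Y$, the function $\E_p[\overline{g_p(x)}g_p]$ is the restriction of a combination of $M$ orthonormal plane waves, with coefficients at most $C\gamma(x)V^{-1/2}/M$. So its norm is at most $C\gamma(x)V^{-1/2}M^{-1/2}$. Summing over $x$,
\[
\sum_x\|\xi_x\|\le C\beta\min(\beta V,V/M)^{1/2}.
\]
The minimum is at least $1$. Apply Lemma \ref{lemW} to the reductions of $\tau/\bar\ep^2$ and $\Omega$ to $A$, and multiply by $\bar\ep^2$. Together with \eqref{reduction} and \eqref{mix}, this gives
\[
|\E_p\Delta S(p)-h(r)|\le Cw^d(\log L)\,\beta\min(\beta V,V/M)^{1/2}.
\]
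Since $\beta\le Cw^d|\p A|/V$ and $w^{5d/2}\log L=O(L^\eta)$, this is \eqref{intbound}. \qed

\subsubsection{Proof of Corollary \ref{cor}}

For (a), take $|\mathcal P|=1$. For (b), apply \eqref{intbound} separately to the momenta with $\Delta S(p)-h(r)>\delta$ and to those with $\Delta S(p)-h(r)<-\delta$. If one of these sets has $M\geq1$ elements, the mean absolute deviation on it is at most $CL^{\eta-1}(V/M)^{1/2}$. Taking $\delta=0$ gives the first claim. Comparing the bound with $\delta$, and renaming $\eta$, gives the second.

For (c), use \eqref{Xip} with $\eta$ small, so that $\beta\to0$. The Schmidt coefficients of $\psi_p$ are within $o(1)$, in $\ell^2$ and hence in $\ell^{2\alpha}$, of the tensor product of $(\sqrt r,\sqrt{1-r})$ with those of $\Omega$. Hastings' area law \cite{Hastings} bounds the entropy across a cut of a gapped chain. Folding the ring and using subadditivity, it gives $S(\Omega)\le C$, because $|\p A|$ is bounded. The Schmidt coefficients of $\Omega$ therefore have $\ell^{2\alpha}$ norm at least $\re^{-S(\Omega)/2}\ge\re^{-C/2}$. Dividing by this norm and taking logarithms proves (c). \qed

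\section{Failure of the qubit formula}\label{seccounter}

We prove Theorem \ref{thcounter}. In both models the state $\psi_0$ has exactly the form \eqref{three}, up to unitaries acting within $A$ and $A^c$.

\subsection{R\'enyi entropies}

Give each cell two qubits. Pair the first qubit of $x$ with the second qubit of $x+e_1$ to form a dimer. Let $\varpi$ be a non-uniform distribution on $\{0,1\}$ with full support, and let $\sigma$ be a real function with mean $0$ and variance $1$ under $\varpi$. The Hamiltonian is a sum over dimers. It gives energy $0$ to $\sum_s\sqrt{\varpi(s)}|ss\ket$, energy $1$ to $\sum_s\sigma(s)\sqrt{\varpi(s)}|ss\ket$, and energy $3$ to the orthogonal complement. Let $B^\dag$ be the rank-one operator taking the first of these vectors to the second. The states $\psi_p$ form an isolated band of energy $1$.

A slab normal to $e_1$ cuts $n=2L^{d-1}$ dimers. Let $r_1V$ and $r_0V$ be the numbers of dimers inside $A$ and inside $A^c$. The uncut dimers on each side span one effective qubit, which records whether the particle is there. The coefficient matrix of $\psi_0$ is then block diagonal in the configuration $s\in\{0,1\}^n$ of the cut dimers, with blocks
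\[
\prod_{i=1}^n\sqrt{\varpi(s_i)}\;\begin{pmatrix}\mu&\sqrt{r_0}\\ \sqrt{r_1}&0\end{pmatrix},\qquad\mu=V^{-1/2}\sum_{i=1}^n\sigma(s_i).
\]
The squared singular values $\lambda_\pm$ of the $2\times2$ matrix have product $r_1r_0$ and sum $r_1+r_0+\mu^2$. So $F(\mu)=\lambda_+^\alpha+\lambda_-^\alpha$ is strictly increasing in $|\mu|$ and comparable to $(1+\mu^2)^\alpha$, and $F(0)=r_1^\alpha+r_0^\alpha$. We have
\[
\exp\big[(1-\alpha)\Delta S_\alpha(0)\big]=\E_\alpha F(\mu),
\]
where under $\E_\alpha$ the $s_i$ are independent with law proportional to $\varpi^\alpha$.

For $\alpha\ne1$ this law differs from $\varpi$, so $m_\alpha=\E_\alpha\sigma\neq0$. Thus $\mu$ has mean $2m_\alpha L^{d/2-1}$ and variance $O(1/L)$, and always $|\mu|\le CL^{d/2-1}$. For $d=2$, the expectation converges to $F(2m_\alpha)$, evaluated at $r_1=r$ and $r_0=1-r$. This is strictly larger than $r^\alpha+(1-r)^\alpha$. For $d\ge3$, the expectation is comparable to $L^{\alpha(d-2)}$. This proves Theorem \ref{thcounter}(a). \qed

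The example includes the integer indices $\alpha=2,3,\dots$. The twist gives the field a nonzero mean along the boundary, which the $\Z_2$ symmetry used in \cite{III} forbids for the free boson.

\subsection{The von Neumann entropy}

The idea is to make the entropy of the region depend on the erasure threshold of a linear code. A particle changes the fluctuations of the number of erasures, and at the threshold this has a large effect.

A \emph{local circuit} is an ordered collection of bits placed in the cells of a cube, with at most $\kappa$ bits in each cell. Of these bits, $n$ are \emph{inputs}, and they lie in distinct cells. Every other bit is the sum modulo $2$ of some earlier bits at distance at most $1$. Some of the bits are declared to be \emph{checks}. For $s\in\{0,1\}^n$, let $\nu(s)$ be the dimension of the space of inputs that vanish wherever $s_i=1$ and make all checks vanish. Let $\E$ denote the average over uniform $s$, and put
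\[
G=n^{-1/2}\sum_{i=1}^n(-1)^{s_i}.
\]
The following is proved in appendix \ref{appcode}.

\begin{prop}\label{propcode}
For every $d\ge3$ there are $b,\kappa,c,C>0$ with the following property. For all large $J$ there is a local circuit with $n=2^{dJ}b$ inputs, in a cube of at most $Cn$ cells, such that $\E[(G^2-1)\nu]\ge c\sqrt n$.
\end{prop}

\subsubsection{The model}

Each cell $v$ contains $\kappa$ data qubits $x_{v,1},\dots,x_{v,\kappa}$ and one control qubit $s_v$. It also contains output qubits: one for $s_v$, one for the product $s_vx_{v,1}$, and one for each linear form in the data bits within distance $1$ of $v$. Let $U$ add to each output qubit the value of its function. It is a translation-invariant product of commuting local CNOT and Toffoli gates.

Let $H_0$ be a sum of one-qubit projectors whose ground state has the data and control qubits in $|+\ket$ and the outputs in $|0\ket$. An excited control costs energy $1$, and any other excited qubit costs $3$. Set $H=UH_0U^\dag$ and $B_v^\dag=U(|-\ket\bra+|)_{s_v}U^\dag$. Then $\Omega$ is the uniform superposition over $x$ and $s$ with all outputs correctly evaluated. The $\psi_p$ form an isolated band of energy $1$, and
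\[
\psi_0=V^{-1/2}\sum_v(-1)^{s_v}\,\Omega .
\]

\subsubsection{Proof of Theorem \ref{thcounter}(b)}

Take the circuit of Proposition \ref{propcode} with the largest $n\le L^{d-1}$. Its cube has side $o(L)$. Place it outside a slab of $\lfloor rL\rfloor$ layers, far from the slab. Identify the bits of the circuit with data bits, each input being the first data bit of its cell. Let $A$ consist of the slab together with these output qubits:
\begin{itemize}
\item for each input cell $v$, the outputs for $s_v$ and $s_vx_{v,1}$;
\item for each non-input bit, the output for the sum of that bit and the bits that define it;
\item for each check, the output for that bit.
\end{itemize}
Then $|\p A|=O(L^{d-1})$, and the volume fraction is $r+O(1/L)$.

Undo all gates of $U$ that act within $A$ or within $A^c$. The remaining gates fall into two groups with disjoint supports, one at the faces of the slab and one in the cube. The first group involves no control qubit, so it produces a tensor factor common to $\Omega$ and $\psi_0$, which we discard. Let $\Omega_{\rm c}$ be the state produced by the second group. All controls except the $n$ at the inputs are now decoupled. So $\psi_0$ has the form \eqref{three}, with $\Omega_{\rm c}$ in place of $\Omega$, $\chi=G\Omega_{\rm c}$ and $\ep^2=n/V$. By Lemma \ref{lemthree},
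\begin{equation}\label{cex}
\Delta S(0)=h(r)+\frac nV\big(S(G\Omega_{\rm c})-S(\Omega_{\rm c})\big)+O\Big(\frac{\log L}L\Big).
\end{equation}

In both $\Omega_{\rm c}$ and $G\Omega_{\rm c}$, the qubits in $A$ are functions of the bits $x$ and $s$, which lie in $A^c$. The reduced states are therefore diagonal, and their entropies are the Shannon entropies of the selected outputs. These outputs reveal $s\in\{0,1\}^n$. Its law is uniform in $\Omega_{\rm c}$, and has density $G^2$ in $G\Omega_{\rm c}$. Given $s$, the data bits are uniform in both states, and the other outputs are a linear map of the $n'$ bits of the circuit. The kernel of this map has dimension $\nu(s)$, so the conditional entropy is $(n'-\nu(s))\log2$. Since the uniform law has maximal entropy,
\[
S(G\Omega_{\rm c})-S(\Omega_{\rm c})\le-\E[(G^2-1)\nu]\log2\le-c\sqrt n\log2 .
\]
As $n\ge2^{-d}L^{d-1}$, we have $n^{3/2}/V\ge2^{-3d/2}L^{(d-3)/2}$. For $d\geq3$ this dominates the error in \eqref{cex}, and the result follows. \qed

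\section{Conclusion}\label{secconcl}

For the free boson, the qubit rule holds for the von Neumann entropy, all R\'enyi entropies of positive order and the logarithmic negativity, with any fixed number of particles. Neither clustering nor a uniform mass gap is required. For one particle in an interacting gapped system, the von Neumann formula holds for almost all momenta in every dimension. It holds for all momenta and all regions with boundary $O(L^{d-1})$ exactly when $d\le2$. For R\'enyi entropies of finite order greater than one, the corresponding statement is true exactly when $d=1$.

Several questions are not settled here. Theorem \ref{thfree} gives no rate of convergence. In the interacting case we have not treated several particles, the negativity, or R\'enyi orders below one when $d=1$. Finally, the region in Theorem \ref{thcounter}(b) is rough at the lattice scale. We do not know whether the von Neumann formula can fail, at exceptional momenta, for a slab or a ball in dimension $d\ge3$.

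\appendix
\section{A local code with a sharp erasure threshold}\label{appcode}

We prove Proposition \ref{propcode}. Let $e$ be the number of indices with $s_i=0$, so that $e=n/2+G\sqrt n/2$. We arrange that $\nu$ is close to $(e-n/2)_+$ plus a constant. Since the number of zeros in a block fluctuates only like the square root of its size, few bits have to pass between blocks.

\subsection{The code}

Take a $2^d$-ary tree with levels $0,\dots,J$. Each node at level $0$ holds $b$ inputs, so a node at level $j$ lies above $n_j=2^{dj}b$ inputs. Each node at level $j$ has a \emph{register} of $u_j$ bits. At level $0$ the register consists of the $u_0=b$ inputs. We set $u_j=\lfloor n_j^{3/5}\rfloor$ for $0<j<J$, and $u_J=0$. A node at level $j\ge1$ multiplies the concatenated registers of its children by a binary Toeplitz matrix with $t_j+u_j$ rows. The first $t_j$ results are checks, and the rest form its register. All nodes of one level use the same matrix.

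Fix $s$. For a node $v$, let $K_v$ be the space of inputs below $v$ that vanish wherever $s_i=1$ and pass all checks at or below $v$. Let $D_v$ be the dimension of its image in the register of $v$. At level $j\ge1$, let $U_v$ be the direct sum of these images over the children $c$ of $v$, and let $\sigma_v=\dim U_v=\sum_cD_c$. Let $t_j-\lambda_v$ be the rank of the checks of $v$ on $U_v$. Let $\iota_v$ be the dimension of the kernel of the whole matrix on $U_v$. Then
\[
\dim K_v=\sum_c\dim K_c-t_j+\lambda_v,\qquad D_v=\sigma_v-t_j+\lambda_v-\iota_v .
\]
Write $o$ for the root and $\sum'$ for the sum over nodes at levels $1,\dots,J-1$. Summing these relations gives, up to additive constants independent of $s$,
\begin{equation}\label{book}
\nu=e+\lambda_o+{\sum}'\lambda_v,\qquad\sigma_o=e+{\sum}'(\lambda_v-\iota_v).
\end{equation}

We choose the levels in turn, setting $t_j=\lfloor(\E\sigma_v-u_j/2)_+\rfloor$. A uniformly random Toeplitz matrix with $t$ rows maps each fixed nonzero vector to a uniform vector. Its kernel on a fixed space of dimension $\sigma$ therefore has mean cardinality at most $1+2^{\sigma-t}$. Equivalently, the kernel has dimension $(\sigma-t)_++X$, where $X\geq0$ and $2^X$ has mean at most $2$. Apply this to the first $t_j$ rows and to the whole matrix, and average over $s$. We find a fixed matrix for level $j$ such that
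\begin{equation}\label{loss}
\lambda_v=(t_j-\sigma_v)_++X_v,\qquad\iota_v=(\sigma_v-t_j-u_j)_++X_v',\qquad\E\big[2^{X_v}+2^{X_v'}\big]\le4 .
\end{equation}

\subsection{The threshold}

Changing one $s_i$ adds or removes one linear constraint, so it changes $\sigma_v$ by at most $1$. The bounded differences inequality \cite{McD} gives
\[
\Pr\big(|\sigma_v-\E\sigma_v|>y\big)\le2\re^{-2y^2/n_j}.
\]
For $0<j<J$, both positive parts in \eqref{loss} are at most $(|\sigma_v-\E\sigma_v|-u_j/2+1)_+$. Since $u_j\ge n_j^{3/5}-1$, the $L^2$ norms of $\lambda_v$ and $\iota_v$ are bounded by an absolute constant. Different nodes of one level depend on disjoint sets of the $s_i$. So both primed sums in \eqref{book} have standard deviation at most
\[
C_0\sum_{j\ge1}\sqrt{n/n_j}\le C_0\sqrt{n/b},
\]
where $C_0$ is an absolute constant.

Since $t_J=\lfloor\E\sigma_o\rfloor$, it follows that $t_J-\sigma_o=-G\sqrt n/2$, up to an error of $L^2$ norm $O(\sqrt{n/b})$. Substituting in \eqref{loss} and \eqref{book}, we obtain
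\[
\nu={\rm const}+\tfrac12\sqrt n\,G_++Y,\qquad\E Y^2\le C_1n/b,
\]
with $C_1$ absolute. Now $\E(G^2-1)=0$ and $\E(G^2-1)^2\le2$. By the central limit theorem and the boundedness of the moments of $G$, we have $\E[(G^2-1)G_+]\to1/\sqrt{2\pi}$ as $n\to\infty$. Hence
\[
n^{-1/2}\,\E[(G^2-1)\nu]\ge\frac1{2\sqrt{2\pi}}-\sqrt{2C_1/b}-o(1).
\]
Fixing $b$ large gives the required inequality.

\subsection{The layout}

From now on constants may depend on $b$ and $d$. We use two published results. First, polynomials of degree $u$ over $\mathbb F_2$ can be multiplied by a bilinear algorithm with $O(u\log u\log\log u)$ operations \cite{CK}. Second, any permutation of a $(d-1)$-dimensional grid of side $y$ can be carried out in $O(y)$ rounds of disjoint swaps of neighbours \cite{ACG}.

A Toeplitz product is part of a polynomial product with one factor fixed. The matrix at level $j$ has $O(n_j^{3/5})$ rows and columns. So it is computed by a circuit of $g_j=O(n_j^{0.61})$ additions and copies, with bounded fan-in and fan-out. Place its gates and terminals at distinct points of a $(d-1)$-dimensional grid of side $y_j=O(g_j^{1/(d-1)})$. Its connections split into a bounded number of partial permutations. Realise each one by swaps, using the remaining direction as time, and bring the wires straight back to the grid. Here a wire is a chain of bits, each copying its neighbour. The node then occupies a cube of side $O(y_j)$, with a bounded number of bits per cell. As $d\ge3$,
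\[
y_j=O\big(2^{0.61\,jd/(d-1)}\big)=O(2^{0.92j}).
\]

We lay out the tree recursively, with the register of each subtree leaving its cube through the middle of a face. Put the $2^d$ cubes of the children in the corners of a larger cube, separated by corridors of width $O(y_j)$, with their exit faces towards the corridors. Put the cube of the node at the centre. Each register involved has $O(y_j^{d-1})$ bits, so it fits in a corridor as a bundle of parallel wires. A bounded number of such bundles, each with a bounded number of right-angle bends, bring the children's registers to the node and take its register to a face.

The corridors of different nodes are disjoint, so the number of bits per cell is bounded independently of $J$. The side $\ell_j$ of a subtree satisfies $\ell_j=2\ell_{j-1}+O(2^{0.92j})$. Hence $\ell_J=O(2^J)$, and the whole circuit fits in a cube of $O(n)$ cells. \qed

\begin{thebibliography}{99}
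\bibitem{Pizorn} I.~Pi\v{z}orn, Universality in entanglement of quasiparticle excitations, arXiv:1202.3336 (2012).
\bibitem{Haegeman} J.~Haegeman, S.~Michalakis, B.~Nachtergaele, T.~J.~Osborne, N.~Schuch and F.~Verstraete, Elementary excitations in gapped quantum spin systems, Phys. Rev. Lett. {\bf 111}, 080401 (2013).
\bibitem{Wybo} E.~Wybo, F.~Pollmann, S.~L.~Sondhi and Y.~You, Visualizing quasiparticles from quantum entanglement for general 1D phases, arXiv:2010.15137 (2020).
\bibitem{PRL} O.~A.~Castro-Alvaredo, C.~De~Fazio, B.~Doyon and I.~M.~Sz\'ecs\'enyi, Entanglement content of quasiparticle excitations, Phys. Rev. Lett. {\bf 121}, 170602 (2018).
\bibitem{I} O.~A.~Castro-Alvaredo, C.~De~Fazio, B.~Doyon and I.~M.~Sz\'ecs\'enyi, Entanglement content of quantum particle excitations I. Free field theory, JHEP {\bf 10} (2018) 039.
\bibitem{II} O.~A.~Castro-Alvaredo, C.~De~Fazio, B.~Doyon and I.~M.~Sz\'ecs\'enyi, Entanglement content of quantum particle excitations II. Disconnected regions and logarithmic negativity, arXiv:1904.01035 (2019).
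\bibitem{III} O.~A.~Castro-Alvaredo, C.~De~Fazio, B.~Doyon and I.~M.~Sz\'ecs\'enyi, Entanglement content of quantum particle excitations III. Graph partition functions, arXiv:1904.02615 (2019).
\bibitem{ZR} J.~Zhang and M.~A.~Rajabpour, Universal R\'enyi entanglement entropy of quasiparticle excitations, EPL {\bf 135}, 60001 (2021); see also arXiv:2010.16348.
\bibitem{Capizzi} L.~Capizzi, C.~De~Fazio, M.~Mazzoni, L.~Santamar\'ia-Sanz and O.~A.~Castro-Alvaredo, Symmetry resolved entanglement of excited states in quantum field theory II, JHEP {\bf 12} (2022) 128.
\bibitem{Capizzi2} L.~Capizzi, M.~Mazzoni and O.~A.~Castro-Alvaredo, Symmetry resolved entanglement of excited states in quantum field theory III, arXiv:2302.02666 (2023).
\bibitem{ZTW} K.~Zhang, J.~Jing, N.~Treps and M.~Walschaers, Maximal entanglement increase with single-photon subtraction, Quantum {\bf 6}, 704 (2022).
\bibitem{AF} R.~Alicki and M.~Fannes, Continuity of quantum conditional information, J. Phys. A {\bf 37}, L55 (2004).
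\bibitem{Winter} A.~Winter, Tight uniform continuity bounds for quantum entropies, Commun. Math. Phys. {\bf 347}, 291 (2016).
\bibitem{JPR} S.~Janson, J.~Peetre and R.~Rochberg, Hankel forms and the Fock space, Rev. Mat. Iberoamericana {\bf 3}, 61 (1987).
\bibitem{DMTL} G.~De~Palma, M.~Marvian, D.~Trevisan and S.~Lloyd, The quantum Wasserstein distance of order 1, IEEE Trans. Inf. Theory {\bf 67}, 6627 (2021).
\bibitem{ABS} F.~C.~Alcaraz, M.~I.~Berganza and G.~Sierra, Entanglement of low-energy excitations in conformal field theory, Phys. Rev. Lett. {\bf 106}, 201601 (2011).
\bibitem{HK} M.~B.~Hastings and T.~Koma, Spectral gap and exponential decay of correlations, Commun. Math. Phys. {\bf 265}, 781 (2006).
\bibitem{NS} B.~Nachtergaele and R.~Sims, Lieb--Robinson bounds and the exponential clustering theorem, Commun. Math. Phys. {\bf 265}, 119 (2006).
\bibitem{Hastings} M.~B.~Hastings, An area law for one-dimensional quantum systems, J. Stat. Mech. P08024 (2007).
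\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in {\it Surveys in Combinatorics 1989}, Cambridge University Press, 148--188.
\bibitem{CK} D.~G.~Cantor and E.~Kaltofen, On fast multiplication of polynomials over arbitrary algebras, Acta Informatica {\bf 28}, 693 (1991).
\bibitem{ACG} N.~Alon, F.~R.~K.~Chung and R.~L.~Graham, Routing permutations on graphs via matchings, SIAM J. Discrete Math. {\bf 7}, 513 (1994).
\end{thebibliography}

\end{document}
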